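\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\backslash}
\newcommand{\Cb}{\mathrm{C}_b}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Rational points on expanding horospheres]{A short proof of the effective
equidistribution of rational points on expanding horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Marklof [Int.\ Math.\ Res.\ Not.\ (2018), 6581--6610] show that the
rational points of denominator $q$ on an expanding horosphere in the space of
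three-dimensional lattices equidistribute at the rate $q^{-1/2+\theta+\epsilon}$.
We give a short proof, valid for test functions with three bounded derivatives.
As in earlier work, the inputs are Weil's bound and the spectral gap of Hecke
operators. The remaining error analysis, which forms the bulk of the known
proofs, is reduced to a Riemann sum over a square lattice.
\end{abstract}

\maketitle

\section{Introduction}

For $d\geq3$, put $G=\SL_d(\R)$ and $\Gamma=\SL_d(\Z)$. We write vectors as rows,
and identify $\Gamma g\in\Gamma\bs G$ with the lattice $\Z^dg$. For
$x,\xi\in\R^{d-1}$, $q\in\N$ and $A\in\SL_{d-1}(\R)$, set
\[
n_+(x):=\begin{pmatrix}1_{d-1}&0\\ x&1\end{pmatrix},\qquad
D(q):=\begin{pmatrix}q^{\frac1{d-1}}1_{d-1}&0\\ 0&q^{-1}\end{pmatrix},\qquad
(A,\xi):=\begin{pmatrix}A&{}^{\mathrm t}\xi\\ 0&1\end{pmatrix}.
\]
The matrices $(A,\xi)$ form a group $H\simeq\SL_{d-1}(\R)\ltimes\R^{d-1}$, whose
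orbit $X:=\Gamma\bs\Gamma H$ supports exactly one $H$-invariant probability
measure $\mu_0$. As $x$ runs over $\TT^{d-1}=\R^{d-1}/\Z^{d-1}$, the point
$\Gamma n_+(x)D(q)$ describes a closed horosphere, which expands with $q$. We are
interested in the parameters $x$ of exact order $q$, that is, in the set
\[
\cR_q:=\{q^{-1}p\;:\;p\in(\Z/q\Z)^{d-1},\ \gcd(p,q)=1\}\subset\TT^{d-1}.
\]
Marklof \cite{Mar10} observed that the corresponding points lie in $X$, and
proved their equidistribution on average over $q$. Einsiedler, Mozes, Shah and
Shapira removed the average by means of measure classification.

\begin{theorem}[\cite{EMSS16}]\label{thm:EMSS}
For every bounded continuous $f:X\times\TT^{d-1}\to\R$,
\[
\lim_{q\to\infty}\frac1{\#\cR_q}\sum_{r\in\cR_q}f(\Gamma n_+(r)D(q),r)
=\int_{X\times\TT^{d-1}}f\,d\mu_0\,dx .
\]
\end{theorem}

Among the consequences are limit laws for Frobenius numbers \cite{Mar10} and for
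diameters of circulant graphs \cite{MS13}. For $d=3$, Lee and Marklof
\cite[Theorem 1.3]{LM18} obtained a rate of convergence for smooth $f$ with all
derivatives bounded. The purpose of this paper is to give a short proof of their
theorem.

Let $d=3$ from now on. Fix a basis of the Lie algebra of $H\times\R^2$, acting by
left invariant vector fields. For a three times continuously differentiable
function $f$ on $X\times\TT^2$, let $\|f\|_{\Cb^3}$ be the sum of
$\|\mathcal Df\|_\infty$ over all monomials $\mathcal D$ of degree at most $3$ in
this basis, and write $f\in\Cb^3(X\times\TT^2)$ if the sum is finite. Let
$\tau(N)$ be the number of divisors of $N$. We denote by $\theta\geq0$ any
exponent towards the Ramanujan conjecture, so that $|\lambda(N)|\leq\tau(N)N^\theta$
for the normalized Hecke eigenvalues of all Hecke--Maass cusp forms for
$\SL_2(\Z)$. By Kim and Sarnak \cite[App.~2]{Kim03}, one may take $\theta=7/64$.

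\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all
$f\in\Cb^3(X\times\TT^2)$ and all $q\in\N$,
\[
\bigg|\frac1{\#\cR_q}\sum_{r\in\cR_q}f(\Gamma n_+(r)D(q),r)
-\int_{X\times\TT^2}f\,d\mu_0\,dx\bigg|
\leq C_\epsilon\,\|f\|_{\Cb^3}\,q^{-\frac12+\theta+\epsilon}.
\]
\end{theorem}

Two further proofs of the theorem of Lee and Marklof have appeared, both in
greater generality. El-Baz, Huang and Lee \cite{EHL23} parametrize $\cR_q$ by
cosets of a congruence subgroup and units modulo $q$. After truncating a Fourier
series, they divide the non-zero frequencies into three ranges and estimate each
separately. El-Baz, Lee and Str\"ombergsson \cite{ELS22} interpret a majorant of
the error in terms of Hecke operators, and then apply Rogers' integration formula.
In the present case their bound involves a Sobolev norm of order $4+\epsilon$.

We keep the outline common to \cite{LM18,EHL23,ELS22}. The test function is
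expanded along the torus fibres of $X$, following Str\"ombergsson \cite{Str15}.
The constant term is an average over Hecke points, as in \cite{EMSS16}, and in
the other terms the sum over units gives Kloosterman sums. Accordingly we quote
the same two classical estimates, \eqref{eq:Weil} and \eqref{eq:Hecke} below. No
result of \cite{EMSS16,LM18,EHL23,ELS22} is used.

The simplification concerns the step after Weil's bound, where most of the work
has been. There are two obstacles. A fibre high in the cusp can have as many as
$\sqrt q$ frequencies of bounded length, and Weil's bound contains a greatest
common divisor which can be as large as $q$. We separate the two by viewing a
point of $X$ as a planar lattice with a character, and sorting the frequencies by
the value $\exp(2\pi ik/q)$ which the character takes on them. The greatest common
divisor is then bounded in terms of $k$ alone. For fixed $k$, once the condition
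$\gcd(p,q)=1$ is dropped, the frequencies of all the fibres together cover a
\emph{square} lattice evenly. The resulting identity \eqref{eq:key} takes the
place of the counting arguments of \cite{LM18,EHL23} and of Rogers' formula in
\cite{ELS22}. (Averaging over $p$ in this way is an old device from proofs of the
Minkowski--Hlawka theorem; cf.~\cite{Rog47}.) The proof requires no coset
representatives and no truncation, and it is the same for prime and composite $q$.

The paper is organized as follows. Section \ref{sec:rational} describes the
rational points as lattices with a character, and Section \ref{sec:Fourier}
contains the Fourier analysis on a single fibre. In Section \ref{sec:main} we
deduce Theorem \ref{thm:main} from two propositions, one on Hecke points (Section
\ref{sec:Hecke}) and one on the sum over frequencies (Section \ref{sec:count}).
Implied constants depend only on the chosen Lie algebra bases and, where
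indicated, on $\epsilon$.

\section{Rational points on horospheres}\label{sec:rational}

Let $Y=\SL_2(\Z)\bs\SL_2(\R)$ be the space of lattices of covolume one in $\R^2$,
with invariant probability measure $\nu$. For $\Lambda\in Y$, let
$\widehat\Lambda$ be the torus of unitary characters of $\Lambda$, with Haar
probability measure $d\chi$. Put $e(t):=\exp(2\pi it)$ and
\[
[\Lambda,\chi]:=\{(v,t)\in\Lambda\times\R\;:\;e(t)=\chi(v)\}\subset\R^3
\qquad(\chi\in\widehat\Lambda).
\]
The lattice $\Z^3(A,\xi)=\{(mA,\,m\cdot\xi+j):m\in\Z^2,\ j\in\Z\}$ equals
$[\Lambda,\chi]$ with $\Lambda=\Z^2A$ and $\chi(mA)=e(m\cdot\xi)$. Thus $X$ is the
set of all $[\Lambda,\chi]$, and $H$ acts by
\begin{equation}\label{eq:action}
[\Lambda,\chi](A,0)=[\Lambda A,\;v\mapsto\chi(vA^{-1})],\qquad
[\Lambda,\chi](1_2,\xi)=[\Lambda,\;v\mapsto\chi(v)e(v\cdot\xi)].
\end{equation}
Both maps preserve the probability measure $d\chi\,d\nu(\Lambda)$, which is
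therefore equal to $\mu_0$.

Throughout, $r\in\cR_q$ and $p\in(\Z/q\Z)^2$ are related by $r=q^{-1}p$. By the
Chinese remainder theorem,
\begin{equation}\label{eq:Rq}
\#\cR_q=q^2\prod_{\ell\mid q,\ \ell\text{ prime}}(1-\ell^{-2})\geq\frac{q^2}{\zeta(2)}.
\end{equation}

\begin{lemma}\label{lem:points}
For $r\in\cR_q$ we have $\Gamma n_+(r)D(q)=[\Lambda_r,\chi_r]$, where
\[
\Lambda_r=q^{-1/2}(q\Z^2+\Z p),\qquad
\chi_r(z/\sqrt q)=e(k/q)\quad\text{for } z\equiv kp\md q.
\]
If $u\bar u\equiv1\md q$, then $\Lambda_{ur}=\Lambda_r$, and
$\chi_{ur}(z/\sqrt q)=e(k\bar u/q)$ for $z\equiv kp\md q$.
\end{lemma}

\begin{proof}
Since $p$ has order $q$, the lattice $q\Z^2+\Z p$ has index $q$ in $\Z^2$, and
each of its elements $z$ determines $k$ modulo $q$. So $\Lambda_r\in Y$, and
$\chi_r$ is a well-defined character. Multiplying out, we find
\[
\Z^3n_+(r)D(q)=\{(z/\sqrt q,\,k/q)\;:\;z\in\Z^2,\ k\in\Z,\ z\equiv kp\md q\}
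=[\Lambda_r,\chi_r].
\]
The last assertion follows from $kp\equiv(k\bar u)(up)\md q$.
\end{proof}

\section{Fourier decomposition on a fibre}\label{sec:Fourier}

Fix $f\in\Cb^3(X\times\TT^2)$, and define
\[
f_0(\Lambda):=\int_{\widehat\Lambda\times\TT^2}f([\Lambda,\chi],x)\,d\chi\,dx,
\qquad\text{so that}\qquad
\int_Yf_0\,d\nu=\int_{X\times\TT^2}f\,d\mu_0\,dx .
\]
The next lemma is the standard mean square bound for the error of numerical
integration on a torus. What matters here is that it is uniform in $\Lambda$. Set
\[
W(v,n):=(1+|v|^2+|n|^2)^{-3}.
\]

\begin{lemma}\label{lem:Fourier}
For every $\Lambda\in Y$ and every Borel probability measure $\rho$ on
$\widehat\Lambda\times\TT^2$,
\[
\bigg|\int f([\Lambda,\chi],x)\,d\rho-f_0(\Lambda)\bigg|^2
\ll\|f\|_{\Cb^3}^2\sum_{\substack{(v,n)\in\Lambda\times\Z^2\\ (v,n)\neq0}}
W(v,n)\,\bigg|\int\chi(v)e(n\cdot x)\,d\rho\bigg|^2 .
\]
\end{lemma}

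\begin{proof}
Consider the Fourier series
\[
f([\Lambda,\chi],x)=\sum_{(v,n)\in\Lambda\times\Z^2}c(v,n)\,\chi(v)e(n\cdot x),
\qquad c(0,0)=f_0(\Lambda).
\]
By \eqref{eq:action}, the left invariant derivatives in the directions $\xi_j$ and
$x_j$ multiply $c(v,n)$ by $2\pi iv_j$ and $2\pi in_j$, respectively. Parseval's
identity, applied to all such derivatives of $f$ of order at most $3$, gives
\[
\sum_{v,n}\frac{|c(v,n)|^2}{W(v,n)}\ll\|f\|_{\Cb^3}^2,
\]
with a constant independent of $\Lambda$ because $d\chi\,dx$ has total mass one.
As $W$ is summable over the four-dimensional lattice $\Lambda\times\Z^2$, the
Fourier series converges absolutely and uniformly. Now integrate it against
$\rho$, and apply the Cauchy--Schwarz inequality to the terms with $(v,n)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Multiplication by a unit modulo $q$ permutes $\cR_q$. By Lemma \ref{lem:points},
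it follows that
\begin{equation}\label{eq:units}
\sum_{r\in\cR_q}f(\Gamma n_+(r)D(q),r)=\sum_{r\in\cR_q}M(r),\qquad
M(r):=\frac1{\varphi(q)}\sum_{u\in(\Z/q\Z)^\times}f([\Lambda_r,\chi_{ur}],ur).
\end{equation}
We apply Lemma \ref{lem:Fourier} with $\Lambda=\Lambda_r$, taking for $\rho$ the
uniform measure on the points $(\chi_{ur},ur)$. If $v=z/\sqrt q$ with
$z\equiv kp\md q$, then Lemma \ref{lem:points} yields
\[
\int\chi(v)e(n\cdot x)\,d\rho=\frac{S(n\cdot p,k;q)}{\varphi(q)},
\qquad\text{where}\quad
S(a,b;q):=\sum_{u\in(\Z/q\Z)^\times}e\Big(\frac{au+b\bar u}q\Big).
\]
Weil's bound for these Kloosterman sums \cite[Corollary 11.12]{IK04} states that,
for all $a,b\in\Z$ and $q\in\N$,
\begin{equation}\label{eq:Weil}
|S(a,b;q)|^2\leq\tau(q)^2\,q\,\gcd(a,b,q).
\end{equation}
Since $\tau(q)^2q/\varphi(q)^2\ll_\epsilon q^{-1+\epsilon}$, we obtain
\begin{equation}\label{eq:fibre}
|M(r)-f_0(\Lambda_r)|^2\ll_\epsilon\|f\|_{\Cb^3}^2\,q^{-1+\epsilon}B(r),
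\end{equation}
where
\[
B(r):=\sum_{k\bmod q}\ \sum_{\substack{(z,n)\in\Z^4\setminus\{0\}\\ z\equiv kp\md q}}
W(z/\sqrt q,n)\,\gcd(n\cdot p,k,q).
\]
It remains to average $f_0(\Lambda_r)$ and $B(r)$ over $\cR_q$. This is done in
two propositions, whose proofs occupy the last two sections.

\begin{proposition}\label{prop:Hecke}
For every $\epsilon>0$,
\[
\frac1{\#\cR_q}\sum_{r\in\cR_q}f_0(\Lambda_r)
=\int_Yf_0\,d\nu+O_\epsilon\big(\|f\|_{\Cb^3}\,q^{-\frac12+\theta+\epsilon}\big).
\]
\end{proposition}

\begin{proposition}\label{prop:count}
We have
\[
\frac1{\#\cR_q}\sum_{r\in\cR_q}B(r)\ll\tau(q).
\]
\end{proposition}

The Cauchy--Schwarz inequality, \eqref{eq:fibre} and Proposition \ref{prop:count}
show that
\[
\frac1{\#\cR_q}\sum_{r\in\cR_q}|M(r)-f_0(\Lambda_r)|
\ll_\epsilon\|f\|_{\Cb^3}\big(q^{-1+\epsilon}\tau(q)\big)^{1/2}
\ll_\epsilon\|f\|_{\Cb^3}\,q^{-\frac12+\epsilon}.
\]
Together with \eqref{eq:units} and Proposition \ref{prop:Hecke}, this proves
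Theorem \ref{thm:main}. \qed

\section{Proof of Proposition \ref{prop:Hecke}}\label{sec:Hecke}

This step is standard (cf.~\cite{COU01} and \cite[\S5]{LM18}), and we include it
for completeness. The Hecke operators on $Y$ are given by
\[
T_N\phi(\Lambda):=\sum_{L\subset\Lambda,\ [\Lambda:L]=N}\phi(N^{-1/2}L)\qquad(N\in\N).
\]
Their spectral gap (see \cite[\S3]{GM03} or \cite{COU01}) is the estimate
\begin{equation}\label{eq:Hecke}
\|T_N\phi\|_2\ll_\epsilon N^{\frac12+\theta+\epsilon}\|\phi\|_2
\qquad\text{for all }\phi\in L^2(Y,\nu)\text{ with }\int_Y\phi\,d\nu=0.
\end{equation}

Take $\phi=f_0-\int f_0\,d\nu$, and let $\mathcal D$ run over the monomials of
degree at most $2$ in a basis of $\mathfrak{sl}_2(\R)$. By \eqref{eq:action} we
have $f_0(\Lambda A)=\int f([\Lambda,\chi](A,0),x)\,d\chi\,dx$. Differentiation
under the integral sign shows that $\mathcal D\phi$ is continuous and
$O(\|f\|_{\Cb^3})$, and $\mathcal D\phi$ has mean zero since $\nu$ is invariant.
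Moreover $T_N$ commutes with right translations, and hence with $\mathcal D$.
Sobolev's inequality, in a fixed neighbourhood of the point $\Z^2$ of the
three-dimensional manifold $Y$, now gives
\begin{equation}\label{eq:pointwise}
|T_N\phi(\Z^2)|\ll\sum_{\mathcal D}\|T_N\mathcal D\phi\|_2
\ll_\epsilon\|f\|_{\Cb^3}\,N^{\frac12+\theta+\epsilon}.
\end{equation}

Let $L\subset\Z^2$ have index $q$ and elementary divisors $a\mid b$. Then $ab=q$
and $L/q\Z^2\simeq\Z/a\Z\times\Z/b\Z$. We have $\Lambda_r=q^{-1/2}L$ precisely
when $p$ generates $L/q\Z^2$. The number of such $r\in\cR_q$ is $\varphi(q)$ if
$a=1$ and zero otherwise, so it equals $\varphi(q)\sum_{\ell\mid a}\mu(\ell)$,
with $\mu$ the M\"obius function. Finally, $\ell\mid a$ means that $L=\ell L'$
for some $L'\subset\Z^2$ of index $q/\ell^2$. Hence, by \eqref{eq:pointwise},
\[
\sum_{r\in\cR_q}\phi(\Lambda_r)
=\varphi(q)\sum_{\ell^2\mid q}\mu(\ell)\,T_{q/\ell^2}\phi(\Z^2)
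\ll_\epsilon\|f\|_{\Cb^3}\,q^{\frac32+\theta+\epsilon}\sum_{\ell\geq1}\ell^{-1-2\epsilon}.
\]
We conclude by dividing by $\#\cR_q$ and using \eqref{eq:Rq}. \qed

\section{Proof of Proposition \ref{prop:count}}\label{sec:count}

Put $w(v):=(1+|v|^2)^{-3/2}$. There are $8j$ points $z\in\Z^2$ with
$\max(|z_1|,|z_2|)=j\geq1$, so
\begin{equation}\label{eq:Riemann}
\sum_{z\in\Z^2\setminus\{0\}}w(tz)\leq\sum_{j\geq1}8j\min\{1,(tj)^{-3}\}\ll t^{-2}
\qquad\text{for all }t>0.
\end{equation}
We will also use
\begin{equation}\label{eq:gcd}
\sum_{k\bmod q}\gcd(k,q)\leq\sum_{\delta\mid q}\delta\cdot\frac q\delta=q\,\tau(q).
\end{equation}

In the terms of $B(r)$ with $z\neq0$, we use $W(v,n)\leq w(v)w(n)$ and
$\gcd(n\cdot p,k,q)\leq\gcd(k,q)$, and sum over $n$. The terms with $z=0$ have
$k\equiv0\md q$, because $p$ has order $q$. Thus
\begin{equation}\label{eq:split}
B(r)\ll\sum_{k\bmod q}\gcd(k,q)\sum_{\substack{z\neq0\\ z\equiv kp\md q}}w(z/\sqrt q)
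\;+\;\sum_{n\neq0}\frac{\gcd(n\cdot p,q)}{|n|^6}.
\end{equation}
The right-hand side is defined and non-negative for \emph{every}
$p\in(\Z/q\Z)^2$. By \eqref{eq:Rq}, it suffices to show that its sum over all $p$
is $O(q^2\tau(q))$.

Fix $k$ and let $\delta=\gcd(k,q)$. The homomorphism $p\mapsto kp$ maps
$(\Z/q\Z)^2$ onto $\delta\Z^2/q\Z^2$, and its kernel has $\delta^2$ elements.
Therefore, by \eqref{eq:Riemann},
\begin{equation}\label{eq:key}
\sum_{p\in(\Z/q\Z)^2}\ \sum_{\substack{z\neq0\\ z\equiv kp\md q}}w(z/\sqrt q)
=\delta^2\sum_{z\in\Z^2\setminus\{0\}}w(\delta z/\sqrt q)\ll q,
\end{equation}
uniformly in $k$. In view of \eqref{eq:gcd}, the first term of \eqref{eq:split}
contributes $O(q^2\tau(q))$.

For the second term, write $n=hn'$ with $n'$ primitive and $1\leq h\leq|n|$. Then
$n'\cdot p$ takes each value modulo $q$ exactly $q$ times, and \eqref{eq:gcd} gives
\[
\sum_{p\in(\Z/q\Z)^2}\gcd(n\cdot p,q)\leq h\,q\sum_{k\bmod q}\gcd(k,q)\leq|n|\,q^2\tau(q).
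\]
Since $\sum_{n\neq0}|n|^{-5}$ converges, this term also contributes
$O(q^2\tau(q))$. \qed

\end{document}
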